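\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Scherk towers with vanishing higher order mean curvature]{On Scherk towers with vanishing scalar or higher order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of desingularizing two convex wedges that meet along a line in $\R^{n+1}$, $n\geq 3$, by a periodic hypersurface with $\sigma_{n-1}=0$. For any two convex cones that satisfy a balancing condition, we construct a complete, properly embedded, real analytic solution with nowhere vanishing Gauss--Kronecker curvature. No symmetry or regularity of the cones is required. For smooth cones and regular ends the balancing condition is also necessary, and the solution is determined by its period and its Gauss image. In $\R^4$ this gives a complete embedded scalar-flat hypersurface of infinite topology for every convex spherical curve.
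\end{abstract}

\maketitle

\section{Introduction}

In 1835 Scherk \cite{Sc} found a singly periodic embedded minimal surface in $\R^3$ which replaces the intersection line of two planes by a row of handles. This surface, often called the Scherk tower, exists for every angle between the planes. It is the local model in the desingularization constructions of Traizet \cite{T} and Kapouleas \cite{Ka}. Minimal hypersurfaces of Scherk type in higher dimensions were constructed by Pacard \cite{Pac} and by Choe and Hoppe \cite{CH}.

It is natural to ask for the same kind of model when the mean curvature is replaced by a higher elementary symmetric function $\sigma_k$ of the principal curvatures. By Reilly \cite{R}, hypersurfaces with $\sigma_k=0$ are the critical points of $\int\sigma_{k-1}$. The equation is fully nonlinear, and Hounie and Leite \cite{HL1} showed that it is elliptic exactly where $\sigma_{k+1}\neq0$. The first dimension with elliptic solutions is therefore $n=k+1$, where one has to solve
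\begin{align}\label{main-eq}
\sigma_{n-1}=0,\qquad \sigma_n\neq 0
\end{align}
on a hypersurface $M^n\subset\R^{n+1}$.

The case $n=3$ has received particular attention. Here $\sigma_2=0$ means that $M$ is scalar-flat, so $M$ is a time symmetric vacuum initial data set, and the analogue of the catenoid is the Schwarzschild hypersurface. Hounie and Leite \cite{HL2} characterized it among embedded elliptic hypersurfaces with two regular ends. Alencar, do Carmo and Elbert \cite{ACE} began the study of stability for complete solutions of (\ref{main-eq}), see also \cite{CE,SN}. Examples, however, are scarce. The complete ones known to us come from ordinary differential equations. They include the rotational hypersurfaces, the $O(2)\times O(2)$-invariant hypersurfaces of Palmas \cite{Pal}, and the translation hypersurface of Leite \cite{Le}, see also \cite{LSSS}.

If $C\subset \R^n$ is a convex cone, then $\partial C\times\R$ has two zero principal curvatures at its smooth points, so it satisfies $\sigma_{n-1}=0$ there. For $n=2$, the Scherk tower desingularizes two such wedges along their common edge. This leads to the following question.

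\medskip

\noindent{\it For which convex cones $C_1,C_2\subset\R^n$ is there a complete embedded periodic solution of (\ref{main-eq}) asymptotic to $(\partial C_1\cup\partial C_2)\times\R$?}

\medskip

To our knowledge, no such hypersurface was known for any $n\geq3$, even for circular cones. In this paper we answer the question in all dimensions.

\medskip

We use the following notation. A closed convex cone $C\subset\R^n$ is \emph{proper} if it has interior points and contains no line. Its polar cone
$C^\circ=\{\eta:\<\eta,x\>\leq0 \text{ for all } x\in C\}$ is then also proper. We set
\begin{align*}
F(C)=\int_{C^\circ\cap\,\Sp^{n-1}}\eta\,d\eta\in\R^n .
\end{align*}
We regard $\Sp^{n-1}$ as the equator of $\Sp^n\subset\R^n\times\R$. Given two proper cones $C_1,C_2$, let $\omega_i=C_i^\circ\cap\Sp^{n-1}$, let $\Gamma_i$ be the boundary of $\omega_i$ in $\Sp^{n-1}$, and let $\Gamma=\Gamma_1\cup\Gamma_2$. Thus $\Gamma_i$ consists of the outer normals of $\partial C_i\setminus\{0\}$. If $M$ is invariant under translation by $2e_{n+1}$, we write $M/2\Z$ for the quotient.

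Our main result is the following.

\begin{theo}\label{thm-exist}
Let $n\geq3$, and let $C_1,C_2\subset\R^n$ be proper convex cones such that
\begin{align}\label{balance}
F(C_1)+F(C_2)=0.
\end{align}
Then there is a connected, complete, properly embedded, real analytic hypersurface $M\subset\R^{n+1}$ with the following properties.
\begin{enumerate}
\item $\sigma_{n-1}=0$, and at every point $M$ has $n-1$ positive principal curvatures and one negative principal curvature.
\item $M$ is invariant under reflection in each hyperplane $\{x_{n+1}=j\}$, $j\in\Z$.
\item $M$ is at finite Hausdorff distance from $(\partial C_1\cup\partial C_2)\times\R$.
\item The Gauss map induces a diffeomorphism of $M/2\Z$ onto $\Sp^n\setminus\Gamma$.
\end{enumerate}
\end{theo}

For $n=2$, condition (\ref{balance}) forces $C_2=-C_1$, and only the angle of the Scherk tower is free. For $n\geq3$ it imposes $n$ scalar equations on an infinite dimensional set of data, and the two cones may have unrelated shapes. For example, an orthant is balanced by a suitable circular cone. The hypersurface $M$ is analytic even when the cones are polyhedral.

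\medskip

We next state a converse. Call $C_i$ \emph{smooth} if $\Gamma_i$ is a smooth hypersurface of $\Sp^{n-1}$ with positive definite second fundamental form. Let $m(\theta)$ be the outer unit conormal of $\omega_i$ at $\theta\in\Gamma_i$. Then $\partial C_i$ consists of the rays $s\,m(\theta)$, $s\geq 0$, and $\theta$ is the outer normal along such a ray. We say that an end of $M/2\Z$, with unit normal $\nu$, is a \emph{regular end modelled on $C_i$} if it has a parametrization
\begin{align*}
X=s\,m(\theta)+y\,e_{n+1}+E(\theta,s,y),\qquad (\theta,s,y)\in\Gamma_i\times[s_0,\infty)\times\R/2\Z,
\end{align*}
such that $E$ and $\partial_\theta E$ are bounded and, uniformly as $s\to\infty$,
\begin{align}\label{regular}
|\partial_sE|+|\partial_yE|+|\nu-\theta|+|\partial(\nu-\theta)|=o(1/s).
\end{align}

\begin{theo}\label{thm-unique}
Let $n\geq3$ and let $C_1,C_2$ be smooth cones. The following are equivalent.
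\begin{enumerate}
\item There is an oriented hypersurface $M$ with $\sigma_{n-1}=0$ such that $M/2\Z$ is the union of a compact set and two disjoint regular ends modelled on $C_1$ and $C_2$.
\item The balancing condition (\ref{balance}) holds.
\end{enumerate}
In this case the hypersurface constructed in Theorem \ref{thm-exist} satisfies (1). Up to translation, it is the only hypersurface as in (1) whose Gauss map induces a diffeomorphism of $M/2\Z$ onto $\Sp^n\setminus\Gamma$.
\end{theo}

Since (\ref{balance}) always holds for opposite cones, we obtain the following in $\R^4$.

\begin{theo}\label{thm-scalar}
For every proper convex cone $C\subset\R^3$ there is a complete, properly embedded, scalar-flat hypersurface $M_C\subset\R^4$ with positive mean curvature and negative Gauss--Kronecker curvature, at finite Hausdorff distance from $(\partial C\cup-\partial C)\times\R$. Its first Betti number is infinite. If $C$ is not circular, then $M_C$ is not invariant under any nontrivial one-parameter group of rigid motions.
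\end{theo}

Taking products with Euclidean spaces, Theorem \ref{thm-exist} also gives elliptic solutions of $\sigma_k=0$ in $\R^{n+1}$ for all $2\leq k\leq n-1$. We do not address the question in \cite{ACE} of whether a complete solution of (\ref{main-eq}) in $\R^4$ can be stable.

\medskip

In terms of the support function, (\ref{main-eq}) is the linear equation of the Christoffel problem. This classical fact was recently used by Li and Li \cite{LL} to prove Minkowski type inequalities without convexity. It provides a candidate for $M$, namely the gradient image of a single layer potential on $\omega_1\cup\omega_2$. The difficulty is that such a candidate may have singular points and self-intersections.

To exclude singular points we must show that the Hessian determinant of a harmonic function has no zero. Our tool is the superharmonicity of its logarithm, which goes back to Lewy \cite{Lw} and to Gleason and Wolff \cite{GW}, combined with a deformation to circular cones. The closest earlier arguments we know are that of Kulczycki \cite{Ku}, who combined Lewy's theorem with a deformation of convex domains to study the half Laplacian in the plane, and the constant rank method of Guan and Ma \cite{GM} for convex solutions of the Christoffel--Minkowski problem. To exclude self-intersections, we use Morse theory to express the number of sheets of $M$ over a point as a number of nodal domains, and we bound the latter by Courant's argument.

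\medskip

Section 2 collects formulas and lemmas on support functions and cones. Section 3 solves the linear problem and describes the solution near $\Gamma$. Section 4 shows that its Hessian is nondegenerate. Theorems \ref{thm-exist} and \ref{thm-scalar} are proved in section 5, and Theorem \ref{thm-unique} in section 6. The computation behind Lemma \ref{lem-GW} is in the Appendix.

\section{Preliminary}

We write $\xi=(\eta,t)\in\R^n\times\R$. A function $u$ on an open subset of $\Sp^n$ is extended to be homogeneous of degree one. We use $D,\Delta$ for derivatives in $\R^{n+1}$, and $\nabla,\Delta_\Sp$ for derivatives on $\Sp^n$. Set
\begin{align*}
X=Du,\qquad B=D^2u|_{\xi^\perp}=\nabla^2u+u\,g_{\Sp^n}.
\end{align*}
Since $\xi$ lies in the kernel of $D^2u$, the form $D^2u$ has the signature of $B$ on every hyperplane transversal to $\xi$. If $\det B\neq0$, then $X$ is an immersion with unit normal $\nu=\xi$ and shape operator $d\nu=B^{-1}$. Hence
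\begin{align}\label{sigma}
\sigma_n=\frac1{\det B},\qquad \sigma_{n-1}=\frac{\tr B}{\det B},\qquad \tr B=\Delta_\Sp u+nu=\Delta u .
\end{align}
If $\tr B=0$, then $u$ is real analytic, and the components of $X$ are harmonic functions on the sphere. We call $B$ \emph{admissible} if $\tr B=0$ and $B$ has $n-1$ positive eigenvalues and one negative eigenvalue.

The first lemma is a spherical form of the inequality of Gleason and Wolff \cite{GW}. As $\det D^2u$ vanishes identically for our functions, we give a direct proof in the Appendix.

\begin{lemm}\label{lem-GW}
If $n\geq 3$ and $B$ is admissible on an open subset of $\Sp^n$, then
\begin{align*}
\Delta_\Sp\log|\det B|\leq n^2 .
\end{align*}
\end{lemm}

We will use it in the following form.

\begin{lemm}\label{lem-limit}
Let $U\subset\Sp^n$ be open and connected. Suppose that $B_j=\nabla^2u_j+u_jg_{\Sp^n}$ converges to $B$ in $C^\infty_{loc}(U)$, where the $u_j$ need only be defined locally, and that $B_j$ is admissible on each compact subset for large $j$. Then either $\det B\equiv0$, or $B$ is admissible on $U$.
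\end{lemm}

\begin{proof}
The entries of $D^2u_j$ are harmonic, so $B$ is analytic. Suppose $\det B\not\equiv0$, and let $q\in U$. There are coordinates near $q$ and an integer $k\geq0$ such that $\partial_1^k\det B(q)\neq0$. If $k\geq1$, then $|\partial_1^k\det B_j|\geq c>0$ on a fixed cube around $q$ for large $j$. By the one-dimensional sublevel set estimate (see \cite{CCW}), the subset of the cube where $|\det B_j|<\epsilon$ has measure at most $C\epsilon^{1/k}$. Hence $\log|\det B_j|$ is bounded in $L^1$ near $q$. Lemma \ref{lem-GW} and the mean value inequality give $\log|\det B_j(q)|\geq-C$. Thus $\det B(q)\neq0$ in all cases, and $B(q)$ has the signature of $B_j(q)$.
\end{proof}

The next lemma shows that balanced cones are automatically separated.

\begin{lemm}\label{lem-cone}
If $C$ is a proper convex cone, then $F(C)$ lies in the interior of $C^\circ$, and $\<F(C),v\>>0$ for all $v\in C^\circ\setminus\{0\}$.
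\end{lemm}

\begin{proof}
The first claim is clear. If $v\in C^\circ$, then $C^\circ+sv\subset C^\circ$ for $s>0$, so $\partial_v\mathbf 1_{C^\circ}$ is a nonnegative measure. It is not zero, since $C^\circ$ contains no line. Therefore
\begin{align*}
c_n\<F(C),v\>=\int_{C^\circ}\<\eta,v\>e^{-|\eta|^2/2}d\eta=\int e^{-|\eta|^2/2}\,\partial_v\mathbf 1_{C^\circ}>0,
\end{align*}
where $c_n>0$ depends only on $n$.
\end{proof}

\section{The linear problem}

For the deformation in section 4 it is convenient to allow weights. In this section $C_1,C_2$ are proper cones, and $a_1,a_2>0$ satisfy
\begin{align}\label{weighted}
a_1F(C_1)+a_2F(C_2)=0.
\end{align}
Let $e=F(C_1)/|F(C_1)|$. By Lemma \ref{lem-cone}, $\<\eta,e\>$ is positive on $\omega_1$ and negative on $\omega_2$. We set
\begin{align*}
\chi=a_1\mathbf 1_{C_1^\circ}+a_2\mathbf 1_{C_2^\circ},\qquad \omega_0=\Sp^{n-1}\setminus(\omega_1\cup\omega_2),\qquad \Sp_+=\Sp^n\cap\{t\geq0\}.
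\end{align*}

By (\ref{weighted}), the measure $\mu=2\chi\,\mathcal H^{n-1}|_{\Sp^{n-1}}$ annihilates the linear functions, which form the kernel of $\Delta_\Sp+n$. So there is a unique $u$, orthogonal to the linear functions, such that
\begin{align}\label{linear}
\Delta_\Sp u+nu=\mu\quad\text{on }\Sp^n .
\end{align}
Equivalently, $\Delta u=2\chi(\eta)\delta(t)$ in $\R^{n+1}\setminus\{0\}$. The function $u$ is even in $t$.

Near a point of $\Sp^{n-1}\setminus\Gamma$ the function $\chi$ is constant, and $u-\chi|t|$ is harmonic and even in $t$. Hence $B$ and
\begin{align*}
Y=D_\eta u
\end{align*}
extend analytically to $\Sp^n\setminus\Gamma$, with $\tr B=0$. On $\Sp_+\setminus\Gamma$ we take derivatives from above, and we write $X=(Y,h)$, where $h=u_t$.

\begin{prop}\label{prop-linear}
The function $u$ is continuous, belongs to $H^1(\Sp^n)$, and has the following properties.
\begin{enumerate}
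\item $h$ is bounded, and $h=\chi$ on $\Sp^{n-1}\setminus\Gamma$. In particular $D_\eta u_t=0$ there.
\item If $a_1=a_2=1$, then $0<h<1$ for $t>0$. Moreover $u_{tt}<0$ in the interiors of $\omega_1$ and $\omega_2$, and $u_{tt}>0$ on $\omega_0$.
\item $\<Y,e\>\to-\infty$ as $\xi\to\Gamma_1$, and $\<Y,e\>\to+\infty$ as $\xi\to\Gamma_2$.
\item $\dist(Y,\partial C_1\cup\partial C_2)$ is bounded on $\Sp^n\setminus\Gamma$. Conversely, $\partial C_i$ lies within bounded distance of $Y(\omega_i\setminus\Gamma_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $u(\xi)=\int g(\<\xi,\eta\>)\,d\mu(\eta)$, where $g$ is the generalized Green function of $\Delta_\Sp+n$. It satisfies $|g|\leq C|\xi-\eta|^{2-n}$ and $|g'|\leq C|\xi-\eta|^{-n}$. Hence $u$ is continuous and $|Du|\leq C\log(2/|t|)$, so $u\in H^1$. Also
\begin{align*}
|u_t|=\Big|t\int\big(g-\<\xi,\eta\>g'\big)\,d\mu\Big|\leq C\int_{\Sp^{n-1}}\frac{|t|}{|\xi-\eta|^n}\,d\eta\leq C .
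\end{align*}
Together with the local description of $u$, this proves (1). Thus $h$ is the bounded harmonic function on the hemisphere with boundary values $\chi$, and (2) follows from the maximum principle and the Hopf lemma.

Let $v\in C_1^\circ$ with $|v|\leq1$. Near $\Gamma_1$ we have
\begin{align*}
\Delta\<Y,v\>=2a_1\,\partial_v\mathbf 1_{C_1^\circ}\,\delta(t)\geq0.
\end{align*}
So $\<Y,v\>$ is subharmonic across $\Gamma_1$, and it is bounded above there, uniformly in $v$. This means that $\dist(Y,C_1)\leq C$ near $\Gamma_1$.

Now take $v=e$, which is an interior point of $C_1^\circ$. The measure on the right is then at least $c\,\mathcal H^{n-1}|_{\partial C_1^\circ}$. It gives mass at least $cr^{n-1}$ to each small ball of radius $r$ in $\R^{n+1}$ centered on $\Gamma_1$. Its Newtonian potential therefore diverges at every point of $\Gamma_1$, so the subharmonic function $\<Y,e\>$ equals $-\infty$ on $\Gamma_1$. Upper semicontinuity gives the first half of (3). The second half follows by exchanging the cones.

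Let $\xi$ be close to $\Gamma_1$, and let $\theta\in\Gamma_1$ be a nearest point. The interior gradient estimate, applied to $u-\chi|t|$, gives $|X|\leq C/|\xi-\theta|$. Hence
\begin{align*}
\<Y,\theta\>=u(\xi)+\<X,\theta-\xi\>
\end{align*}
is bounded. Since $C_1\subset\{\<x,\theta\>\leq0\}$, the point $Y$ is within bounded distance of the complement of $C_1$. It is also within bounded distance of $C_1$, and therefore of $\partial C_1$. The same holds near $\Gamma_2$, which proves the first part of (4).

For the second part, note that by (3)
\begin{align}\label{slope}
\lim_{s\downarrow0}\frac{u(\theta+se)-u(\theta)}{s}=-\infty,\qquad\theta\in\Gamma_1 .
\end{align}
Let $K=\{x\in\R^n:\<x,\eta\>\leq u(\eta)\text{ for all }\eta\in\omega_1\}$. If $x\in\partial K$, equality holds for some $\eta\in\omega_1$. By (\ref{slope}), $\eta\notin\Gamma_1$, and so $x=Y(\eta)$. Fix a large $R$. If $x\in\partial C_1$ has outer normal $\theta$, then $x-Re\in K$ and $x+R\theta\notin K$. Thus $\dist(x,\partial K)\leq R$. The same argument applies to $C_2$.
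\end{proof}

For smooth cones we can describe the Hessian near $\Gamma$. Let $d(\eta)$ be the signed distance to $\partial C_i^\circ$ in $\R^n$, positive outside, and let $\zeta=d+\sqrt{-1}\,|t|$, with $\arg\zeta\in[0,\pi]$.

\begin{prop}\label{prop-edge}
Suppose that the cones are smooth. In a neighborhood of $\Gamma_i$ in $\R^{n+1}$,
\begin{align}\label{expansion}
u=-\frac{a_i}{\pi}\operatorname{Re}(\zeta\log\zeta-\zeta)+v,
\end{align}
where $v$ is even in $t$, belongs to $C^{1,1/2}$, and satisfies
\begin{align}\label{remainder}
|D^2v|\leq C|\zeta|^{-1/2},\qquad |D^2v(Z,\cdot)|\leq C|Z|\quad\text{for }Z\in\R^n,\ Z\perp Dd .
\end{align}
Moreover, $B$ is admissible wherever $0<\dist(\xi,\Gamma)<\delta$. The constants $C$ and $\delta>0$ are uniform along any compact smooth family of cones and weights.
\end{prop}

\begin{proof}
Denote the first term in (\ref{expansion}) by $u_0$. For $t>0$,
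\begin{align}\label{Du0}
Du_0=\frac{a_i}\pi\Big(\log\frac1{|\zeta|}\,Dd+\arg\zeta\;e_{n+1}\Big).
\end{align}
So $u_0$ and $u$ have the same jump in the normal derivative across $t=0$, and
\begin{align*}
\Delta v=\frac{a_i}\pi\log|\zeta|\,\Delta d
\end{align*}
in the sense of distributions. Hence $v\in W^{2,p}$ for all $p<\infty$, and in particular $v\in C^{1,1/2}$. The first estimate in (\ref{remainder}) follows from the Schauder estimate on balls of radius $|\zeta|/2$.

Let $Z$ be a smooth vector field on $\R^n$ with $Zd=0$. Then $Z|\zeta|=0$, so
\begin{align*}
\Delta(Zv)=\frac{a_i}\pi\log|\zeta|\,Z(\Delta d)+[\Delta,Z]v\in L^p .
\end{align*}
Thus $Zv\in W^{2,p}\subset C^1$ for large $p$, which gives the second estimate.

Let $P$ be the span of $Dd$ and $e_{n+1}$, and let $T=\{Z\in\R^n:Z\perp Dd,\ Z\perp\eta\}$. Near $\Gamma_i$, the hyperplane $P\oplus T$ is transversal to $\xi$. The form $D^2d$ has $P$ in its kernel, and it is uniformly positive definite on $T$ because the cone is smooth. With respect to $P\oplus T$,
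\begin{align*}
D^2u=\begin{pmatrix}A+O(|\zeta|^{-1/2})&O(1)\\ O(1)&\frac{a_i}\pi\log\frac1{|\zeta|}\,D^2d|_T+O(1)\end{pmatrix},
\end{align*}
where the $2\times2$ matrix $A$ has eigenvalues $\pm a_i/(\pi|\zeta|)$. For small $|\zeta|$ the upper left block has signature $(1,1)$, and its Schur complement is positive definite. Hence $B$ is admissible. All constants depend only on $\sup|u|$, on positive upper and lower bounds for $a_i$, and on the geometry of $\Gamma$.
\end{proof}

\section{Nondegeneracy of the Hessian}

In this section we show that $B$ is admissible on all of $\Sp^n\setminus\Gamma$. We begin with circular cones. There the problem is two-dimensional, and we can argue as in Kneser's proof \cite{Kn} of the Rad\'o--Kneser--Choquet theorem.

\begin{prop}\label{prop-round}
If $C_1$ is circular, $C_2=-C_1$ and $a_1=a_2$, then $B$ is admissible on $\Sp^n\setminus\Gamma$.
\end{prop}

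\begin{proof}
We may take $a_1=a_2=1$. Write $\xi=(p,z,t)$, where $p=\<\xi,e\>$ and $z\in\R^{n-1}$, and let $r=|z|$. By uniqueness, $u$ depends only on $(p,r,t)$ and is even in $p$.

The function $u_{z_1}$ is harmonic on $\{z_1>0\}\setminus\Gamma$ and vanishes for $z_1=0$. By (\ref{expansion}) and (\ref{Du0}), it tends to $+\infty$ on $\Gamma\cap\{z_1>0\}$, and its lower limit on $\Gamma\cap\{z_1=0\}$ is nonnegative. The maximum principle and the Hopf lemma give $u_r/r>0$, including at $r=0$.

Where $r=0$, the number $u_r/r$ is an eigenvalue of $B$ of multiplicity $n-1$, so $B$ is admissible. Where $r>0$, it is the eigenvalue in the $n-2$ angular directions. Since $\Sp^n\setminus\Gamma$ is connected, it remains to prove that
\begin{align}\label{block}
u_{pp}u_{tt}-u_{pt}^2\neq0\qquad\text{for }r>0,\ t\geq0 .
\end{align}

We regard $x=u_p$ as a function on the disk $\{p^2+t^2\leq1\}$, and $h$ as a function on its upper half. The sets $\Gamma_1$ and $\Gamma_2$ become two punctures $(p_0,0)$ and $(-p_0,0)$, at which $x$ tends to $-\infty$ and $+\infty$ respectively. Inside the disk, both functions solve one linear elliptic equation with analytic coefficients and no zeroth order term. If a nonconstant solution $w$ has a critical point $q$, then a neighborhood of $q$ is divided into at least four sectors in which $w-w(q)$ has alternating signs. The boundary circle of the disk corresponds to interior points on the sphere, so it plays no role in the maximum principle.

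\medskip

\emph{Case 1: $t=0$.} For any constant $c$, the maximum principle shows that every component of $\{x>c\}$ contains a punctured neighborhood of $(-p_0,0)$. So $\{x>c\}$ is connected, and likewise $\{x<c\}$ is connected. By the Jordan curve theorem this is incompatible with four alternating sectors. Hence $x$ has no critical point in the open disk. On $t=0$ we have $u_{pt}=0$, so $u_{pp}\neq0$. Also $u_{tt}\neq0$ by Proposition \ref{prop-linear}, and (\ref{block}) follows.

\medskip

\emph{Case 2: $t>0$.} The function $x$ is odd in $p$, so by the maximum principle $x>0$ for $p<0$. Let $x_0=x(-1,0)>0$. By Case 1, the map $(x,h)$ sends the intervals $[-1,-p_0)$, $(-p_0,p_0)$, $(p_0,1]$ of the diameter injectively onto
\begin{align*}
[x_0,\infty)\times\{1\},\qquad \R\times\{0\},\qquad(-\infty,-x_0]\times\{1\}.
\end{align*}

Suppose that (\ref{block}) fails at $q$. By homogeneity, a nontrivial combination $w=\alpha x+\beta h$ has a critical point at $q$. Let $c=w(q)$. If $\alpha\neq0$, then $w-c$ has at most two zeros on the diameter, and it has a definite sign near each puncture. If $\alpha=0$, it has one sign on the middle interval and the opposite sign on the outer ones. After replacing $w$ by $-w$ if necessary, $\{w<c\}$ therefore meets the diameter in a single interval, where a puncture at which $w\to-\infty$ is counted as a point of this set.

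By the maximum principle (for bounded functions if $\alpha=0$), every component of $\{w<c\}$ reaches that interval. So $\{w<c\}$ is connected. Join two negative sectors at $q$ by an arc in $\{w<c\}$ which lies in the open half disk. The resulting Jordan curve encloses a component of $\{w>c\}$. This contradicts the maximum principle.
\end{proof}

We can now treat arbitrary cones.

\begin{prop}\label{prop-nondeg}
Let $C_1,C_2$ be proper cones satisfying (\ref{balance}), and let $a_1=a_2=1$. Then $B$ is admissible on $\Sp^n\setminus\Gamma$, and $u$ is convex on $C_1^\circ$ and on $C_2^\circ$.
\end{prop}

\begin{proof}
We first prove admissibility for smooth cones and arbitrary weights satisfying (\ref{weighted}). Multiplying $u$ by a constant, we may assume $a_i=1/|F(C_i)|$.

The section $P_1=C_1^\circ\cap\{\<\eta,e\>=1\}$ is a smooth convex body with positive curvature. Let $P_*$ be the unit ball centered at $e$ in the same hyperplane. For $s\in[0,1]$, take the cone over $(1-s)P_1+sP_*$, and apply to it the shortest rotation which makes its vector $\int\eta\,d\eta$ point in the direction $e$. Let $C_1^s$ be the polar of the resulting cone. Define $C_2^s$ in the same way with $-e$, and put $a_i^s=1/|F(C_i^s)|$. This is a smooth family of smooth cones satisfying (\ref{weighted}). It starts at the given data and ends at the data of Proposition \ref{prop-round}.

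By the Green representation and interior estimates, $B^s$ depends continuously on $s$, with all derivatives, away from $\Gamma^s$. Let $I$ be the set of $s$ for which $B^s$ is admissible on $\Sp^n\setminus\Gamma^s$. Then $1\in I$. By Proposition \ref{prop-edge}, every $B^s$ is admissible within a fixed distance of $\Gamma^s$. This shows that $I$ is open. It also shows that $\det B^s\not\equiv0$ for every $s$, so $I$ is closed by Lemma \ref{lem-limit}. Thus $0\in I$.

\medskip

Now let $C_1,C_2$ be as in the statement. Approximate them by smooth cones. After rotations tending to the identity, and with weights tending to $1$, the approximating cones satisfy (\ref{weighted}). The corresponding tensors $B_j$ are admissible and converge to $B$ in $C^\infty_{loc}(\Sp^n\setminus\Gamma)$. So $B$ has at most one negative eigenvalue.

In the interior of $\omega_i$ we have $D_\eta u_t=0$ and $u_{tt}<0$. Hence $D^2_\eta u\geq0$ there, and $u$ is convex on $C_i^\circ$.

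For any $b\in e^\perp$, the minimum of $u-\<b,\cdot\>$ on $P_1$ is attained at an interior point. Indeed, a boundary minimum would give a linear function touching $u|_{C_1^\circ}$ from below at a point of $\Gamma_1$, which is impossible by (\ref{slope}). So the gradient of $u|_{P_1}$ maps onto $e^\perp$. By Sard's theorem, the Hessian of $u|_{P_1}$ is nondegenerate at some point, and there $\det B\neq0$. By Lemma \ref{lem-limit}, $B$ is admissible on $\Sp^n\setminus\Gamma$.
\end{proof}

\section{Embeddedness}

In this section $C_1,C_2$ satisfy (\ref{balance}) and $a_1=a_2=1$. We show that half a period of the hypersurface is a graph over a domain in $\R^n$. For $b\in\R^n$ set
\begin{align*}
G=u-\<b,\eta\>\quad\text{on }\Sp^n,\qquad \Phi=\frac Gt\quad\text{on }\Sp^n\cap\{t>0\}.
\end{align*}

\begin{lemm}\label{lem-nodal}
For every $b$, the set $\{\Phi<0\}$ has at most two components.
\end{lemm}

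\begin{proof}
As $G$ is even in $t$, it suffices to prove this for $\{G<0\}\subset\Sp^n$. Since $G$ is convex on $C_i^\circ$, the set $\{G<0\}\cap\omega_i$ is connected or empty. So at most two components meet $\omega_1\cup\omega_2$.

Suppose that a component $U$ does not meet $\omega_1\cup\omega_2$. The function $G$ solves (\ref{linear}). In particular $n\int G=\mu(\Sp^n)>0$, so $G^+\neq0$. Testing the equation with $\varphi=G^+$ and with $\varphi=G\mathbf 1_U$, we get in both cases
\begin{align*}
\int_{\Sp^n}\big(|\nabla\varphi|^2-n\varphi^2\big)=-\int\varphi\,d\mu\leq0 .
\end{align*}
A combination of these two functions with positive coefficients has mean value zero and Rayleigh quotient at most $n$. It is therefore a linear function. Then $U$ and $\{G>0\}$ are complementary open hemispheres, and $U$ is the only component of $\{G<0\}$.
\end{proof}

\begin{prop}\label{prop-inj}
The map $Y:\Sp_+\setminus\Gamma\to\R^n$ is proper and injective.
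\end{prop}

\begin{proof}
Properness follows from Proposition \ref{prop-linear}(3). We prove injectivity in four steps.

\medskip

\emph{Step 1: Morse theory for $\Phi$.} In the chart $t=1$ we have $\Phi(\eta)=u(\eta,1)-\<b,\eta\>$. So the critical points of $\Phi$ are the solutions of $Y=b$ with $t>0$. By Proposition \ref{prop-nondeg} they are nondegenerate of index one. By Euler's identity $\Phi=h$ at such a point, so all critical values lie in $(0,1)$.

Call a compact interval $J$ \emph{good} if there is $t_0>0$ such that the gradient of $\Phi$ along the parallels $\Sp^n\cap\{t=\text{const}\}$ does not vanish on $\Phi^{-1}(J)\cap\{t\leq t_0\}$. In that case there is a gradient-like vector field for $\Phi$ on $\Phi^{-1}(J)$ which is tangent to the parallels for $t\leq t_0/2$. Its flow preserves the compact sets $\{t\geq\tau\}$, $0<\tau\leq t_0/2$. Hence the usual deformation and handle attachment theorems hold for levels in $J$.

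If $J$ is not good, there are points of $\Phi^{-1}(J)$ with $t\to0$ at which $Y-b=\lambda\eta$ for some $\lambda\in\R$. Euler's identity gives $\lambda|\eta|^2=t(\Phi-h)\to0$. Since $Y$ is proper, a subsequence converges to a point $z\in\Sp^{n-1}\setminus\Gamma$ with $Y(z)=b$.

\medskip

\emph{Step 2: the open hemisphere.} Suppose that $b\notin Y(\Sp^{n-1}\setminus\Gamma)$. Then all intervals are good, and $\Phi$ has a finite number $k$ of critical points. The sets $\{\Phi<c\}$, $c\geq1$, exhaust the open hemisphere, and the inclusions between them are homotopy equivalences. So $\{\Phi<1\}$ has the homology of a point. Up to homotopy, it is obtained from $\{\Phi<0\}$ by attaching $k$ one-cells. Thus $\{\Phi<0\}$ has $k+1$ components, and $k\leq1$ by Lemma \ref{lem-nodal}.

The set $Y(\Sp^{n-1}\setminus\Gamma)$ has measure zero, and $Y$ is a local diffeomorphism for $t>0$. It follows that $Y$ is injective on $\{t>0\}$.

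\medskip

\emph{Step 3: the equator.} Let $z\in\Sp^{n-1}\setminus\Gamma$ and $b=Y(z)$. Near $z$ the map $Y$ is even in $t$, so it is a smooth function of $\eta$ and $t^2$. It maps the equator to a hypersurface with normal $z$, and by homogeneity
\begin{align*}
\<Y_{tt},z\>=-u_{tt}(z)\neq0 .
\end{align*}
So $Y$ maps a half neighborhood $\{t>0\}$ of $z$ onto a one-sided neighborhood of $b$, bounded by this hypersurface. The inner normal of this neighborhood at $b$ is $z$ if $z\in\omega_1\cup\omega_2$, and $-z$ if $z\in\omega_0$.

By Step 2, $b$ has no preimage with $t>0$. If it has a second preimage $z'$ on the equator, the two one-sided neighborhoods must be disjoint, so their inner normals are opposite. Hence $z'=-z$, and $z,-z$ lie either both in $\omega_1\cup\omega_2$ or both in $\omega_0$.

In the first case each neighborhood is the exterior side of a hypersurface with positive principal curvatures. Both then contain the points of $b+z^\perp$ close to $b$, other than $b$ itself. This contradicts Step 2.

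\medskip

\emph{Step 4: antipodal points in $\omega_0$.} It remains to exclude that $Y^{-1}(b)=\{z,-z\}\subset\omega_0$. In this case $\Phi$ has no critical point. Near $z$, the function $G$ is smooth and even in $t$, vanishes to second order at $z$, and has Hessian $B(z)$, with $u_{tt}(z)>0$. By the Morse lemma with parameter $t$, there are coordinates $(s,w,t)\in\R\times\R^{n-2}\times\R$, defined for $|s|,|w|,|t|\leq\epsilon$, in which
\begin{align*}
G=-s^2+|w|^2+t^2\gamma(t),\qquad\gamma>0 .
\end{align*}
The same holds near $-z$. In these charts the gradient along the parallels vanishes only for $s=0$, $w=0$, where $\Phi=t\gamma(t)\to0$ as $t\to0$. By Step 1, every compact interval in $(0,\infty)$ is good. As in Step 2,
\begin{align}\label{acyclic}
H_1(\{\Phi<c\})=0\qquad\text{for all }c>0 .
\end{align}

Fix a small $c>0$. The set
\begin{align*}
\Sigma_z=\{s=0,\ t>0,\ |w|^2+t^2\gamma(t)<ct\}
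\end{align*}
stays away from the sides of the chart. So it is a two-sided hypersurface which is relatively closed in $\{\Phi<c\}$, and it is disjoint from $\{\Phi<0\}$. For small $t_1>0$, the arc $\ell_z=\{|s|\leq\epsilon/2,\ w=0,\ t=t_1\}$ lies in $\{\Phi<c\}$, has both endpoints in $\{\Phi<0\}$, and crosses $\Sigma_z$ exactly once. Define $\Sigma_{-z}$ and $\ell_{-z}$ in the same way.

By Lemma \ref{lem-nodal}, either one of the two arcs, or the two together, can be closed to a loop by paths in $\{\Phi<0\}$. This loop has intersection number $\pm1$ with $\Sigma_z$ or with $\Sigma_{-z}$, which contradicts (\ref{acyclic}).
\end{proof}

\medskip

We now prove the existence theorems.

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Let $M_0=X(\Sp_+\setminus\Gamma)$. By (\ref{sigma}) and Propositions \ref{prop-nondeg} and \ref{prop-inj}, $M_0$ is a connected, properly embedded, analytic hypersurface with boundary, and it satisfies (1). By Proposition \ref{prop-linear}, its interior lies in the slab $\{0<x_{n+1}<1\}$. Its boundary consists of $X(\omega_0)\subset\{x_{n+1}=0\}$ and of the two sets $X(\omega_i\setminus\Gamma_i)\subset\{x_{n+1}=1\}$.

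The analytic continuation of $u|_{t\geq0}$ across $\omega_0$ is $u(\eta,-t)$, and across $\omega_i\setminus\Gamma_i$ it is $u(\eta,-t)+2t$. The gradients of these functions parametrize the reflections of $M_0$ in $\{x_{n+1}=0\}$ and $\{x_{n+1}=1\}$. Hence successive reflections of $M_0$ form a connected analytic hypersurface $M$ without boundary, which satisfies (1) and (2). The reflected copies lie in different slabs, so $M$ is properly embedded, and hence complete.

The quotient $M/2\Z$ consists of $M_0$ and one reflected copy, whose normals cover the upper and the lower half of $\Sp^n\setminus\Gamma$ exactly once. This is (4). Finally, (3) follows from Proposition \ref{prop-linear}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scalar}]
Apply Theorem \ref{thm-exist} to $C$ and $-C$. The scalar curvature is $2\sigma_2=0$. The principal curvatures satisfy $\kappa_1,\kappa_2>0$ and $\kappa_3=-\kappa_1\kappa_2/(\kappa_1+\kappa_2)$, so $\sigma_1>0$ and $\sigma_3<0$.

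At each odd height, two copies of $M_0$ are glued along two disjoint surfaces, which are closed subsets of $M_C$. There is a loop in these two copies which crosses each surface once. Intersection numbers show that these loops are independent in $H_1(M_C)$.

The linear part of a one-parameter group of motions of $M_C$ preserves the Gauss image, and therefore $\Gamma_1$. The curve $\Gamma_1$ spans $\R^3$, so if it is not a circle, the group consists of translations. These are trivial, because the Gauss image is open.
\end{proof}

\section{Balancing condition and uniqueness}

In this section the cones are smooth. We first compute the flux of a regular end.

\begin{prop}\label{prop-flux}
If $M$ is as in Theorem \ref{thm-unique}(1), then (\ref{balance}) holds.
\end{prop}

\begin{proof}
For $b\in\R^n$ consider on $M/2\Z$ the $(n-1)$-form
\begin{align*}
\alpha=\det(b,\nu,dX,d\nu,\dots,d\nu),
\end{align*}
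in which $d\nu$ occurs $n-2$ times. Its differential is a constant multiple of $\sigma_{n-1}\<b,\nu\>$ times the volume form, so $\alpha$ is closed. Hence its integrals over the sections $\{s=\text{const}\}$ of the two ends, oriented as the boundary of the compact part, add up to zero.

Evaluate $\alpha$ on $\partial_y$ and an orthonormal frame of $\Gamma_i$. If $dX$ is applied to a vector tangent to $\Gamma_i$, it is $O(s)$, and one factor $d\nu$ is applied to $\partial_y$. By (\ref{regular}) these terms tend to zero. The remaining terms tend to $\pm(n-2)!\,\<b,m(\theta)\>$.

The sign is determined by the orientation of the frame $(\nu,\partial_sX,\partial_yX,\partial_\theta X)$. As $dm$ is positive definite on $T\Gamma_i$, this is the orientation of $(\theta,m,e_{n+1},\partial_\theta\theta)$. So the sign is the same for both ends. Letting $s\to\infty$, we obtain
\begin{align*}
0=\sum_i\int_{\Gamma_i}\<b,m\>=\sum_i\int_{\omega_i}\Delta_{\Sp^{n-1}}\<b,\eta\>=-(n-1)\<b,F(C_1)+F(C_2)\>.
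\end{align*}
Since $b$ is arbitrary, this is (\ref{balance}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
By Proposition \ref{prop-flux}, (1) implies (2). Assume (2), and let $M$ be the hypersurface of Theorem \ref{thm-exist}. Near $\Gamma_i$ use the points
\begin{align*}
\xi=\theta+e^{-\pi s}\big(\cos(\pi y)\,m(\theta)+\sin(\pi y)\,e_{n+1}\big),
\end{align*}
at which $Dd=m(\theta)$ and $|\zeta|=e^{-\pi s}$. By (\ref{expansion}), (\ref{Du0}) and reflection, the corresponding end of $M/2\Z$ is given by
\begin{align*}
X=s\,m(\theta)+y\,e_{n+1}+Dv(\xi),\qquad\nu=\xi/|\xi| .
\end{align*}
By (\ref{remainder}), $E=Dv(\xi)$ and $\partial_\theta E$ are bounded, and all the terms in (\ref{regular}) decay exponentially. So $M$ satisfies (1).

\medskip

Now let $\tilde M$ be any hypersurface as in (1) whose Gauss map induces a diffeomorphism onto $\Sp^n\setminus\Gamma$. The set $\Sp^n\setminus(\omega_1\cup\omega_2)$ is simply connected. On it the inverse of the Gauss map lifts to a map $\tilde X=(\tilde Y,\tilde h)$ into $\tilde M$. The function $\tilde u=\<\tilde X,\xi\>$ satisfies $D\tilde u=\tilde X$ and $\Delta_\Sp\tilde u+n\tilde u=0$.

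Across the interior of $\omega_i$, the map $\tilde Y$ is smooth, and $\tilde h$ jumps by $2k_i$ for some integer $k_i$. For large $s$, the Gauss map sends a $y$-circle of the $i$-th end into a small ball centered on $\Gamma_i$. Its image is thus homologous to an integer multiple of a meridian of $\Gamma_i$. The height changes by $2$ along the $y$-circle and by $\pm2k_i$ along the meridian. Therefore $k_i=\pm1$.

We claim that $\tilde u$ is bounded. Let $\delta=\dist(\xi,\Gamma)$. By (\ref{regular}) and $\<m(\theta),\theta\>=0$, the function $\<\tilde Y,\eta\>$ is bounded, and $|\tilde Y|\leq C/\delta$. Since $\tilde Y$ is harmonic on $\Sp^n\setminus\Gamma$, we get $|D\tilde Y|\leq C/\delta^2$. The matrix $D\tilde X$ is symmetric and trace free, so also $|D\tilde h|\leq C/\delta^2$. Integrating gives $|\tilde h|\leq C/\delta$. Hence $\tilde u=\<\tilde Y,\eta\>+t\tilde h$ is bounded.

The set $\Gamma$ has codimension two, so it is removable for bounded solutions, and
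\begin{align*}
\Delta_\Sp\tilde u+n\tilde u=2\,(k_1\mathbf 1_{\omega_1}+k_2\mathbf 1_{\omega_2})\,\mathcal H^{n-1}|_{\Sp^{n-1}}\quad\text{on }\Sp^n.
\end{align*}
Testing with linear functions gives $k_1F(C_1)+k_2F(C_2)=0$, and so $k_1=k_2$. Thus $\tilde u-k_1u$ is linear. On the first end $\<\tilde X,e\>\to-\infty$, because $\<m(\theta),e\><0$. By Proposition \ref{prop-linear}(3) this forces $k_1=1$. Hence $\tilde M$ is a translate of $M$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-GW}]
The tensor $B$ is a trace free Codazzi tensor on the unit sphere. So $B_{ijk}=\nabla_kB_{ij}$ is symmetric and trace free, and commuting derivatives gives $\Delta_\Sp B=nB$. At a given point let $B$ be diagonal, with eigenvalues $\lambda_1,\dots,\lambda_{n-1}>0>\lambda_n$. Then
\begin{align*}
\Delta_\Sp\log|\det B|=n^2-Q,\qquad Q=\sum_{i,j,k}\frac{B_{ijk}^2}{\lambda_i\lambda_j}.
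\end{align*}
We show that $Q\geq0$. By scaling we may assume that $\lambda_n=-1$, so that $\sum_{i<n}\lambda_i=1$.

A set of three distinct indices $i,j,k$ contributes
\begin{align*}
2B_{ijk}^2\,\frac{\lambda_i+\lambda_j+\lambda_k}{\lambda_i\lambda_j\lambda_k}.
\end{align*}
This is clearly nonnegative if none of the indices is $n$. If one of them is $n$, the numerator is nonpositive and the denominator is negative, so it is again nonnegative.

The remaining terms add up to $\sum_kQ_k$, where for fixed $k$ and $y_i=B_{iik}/\lambda_i$,
\begin{align*}
Q_k=\sum_iy_i^2+\frac2{\lambda_k}\sum_{i\neq k}\lambda_iy_i^2 .
\end{align*}
The trace condition reads $y_n=\sum_{i<n}\lambda_iy_i$.

\medskip

\emph{Case 1: $k=n$.} With all indices less than $n$, we have $(1-\lambda_i)^2\geq\sum_{j\neq i}\lambda_j^2$, and so
\begin{align*}
Q_n=\sum_i(1-\lambda_i)^2y_i^2+\sum_{i\neq j}\lambda_i\lambda_jy_iy_j\geq\sum_{i<j}(\lambda_jy_i+\lambda_iy_j)^2\geq0 .
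\end{align*}

\emph{Case 2: $k<n$.} Since $n\geq3$, we have $\lambda_k<1$. Put $\rho=\lambda_k/(1-\lambda_k)$ and $z_i=y_i-y_n$. Then
\begin{align*}
\sum_{i<n}\lambda_iz_i=0,\qquad\sum_{i\leq n}\lambda_iy_i^2=\sum_{i<n}\lambda_iz_i^2 .
\end{align*}
The mean of the $z_i$, $i\neq k,n$, with weights $\lambda_i/(1-\lambda_k)$, equals $-\rho z_k$. Jensen's inequality gives
\begin{align*}
\sum_{i\neq k,n}\lambda_iz_i^2\geq\lambda_k\rho z_k^2,\qquad\sum_{i\neq k,n}y_i^2\geq(y_n-\rho z_k)^2 .
\end{align*}
Therefore
\begin{align*}
Q_k&\geq y_k^2+y_n^2+(y_n-\rho z_k)^2+2(1+\rho)z_k^2-2y_k^2\\
&=\big(y_n-(1+\rho)z_k\big)^2\geq0,
\end{align*}
where we used $y_k=y_n+z_k$ in the last line.
\end{proof}

\end{document}
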